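\documentclass{article}
\usepackage{amsmath,amsthm}
\def\la{\langle}
\def\ra{\rangle}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{construct}{Construction}

\begin{document}
\title{A short proof of Talbot's theorem on the $k$-intersections of an intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For large $n$, Talbot found the greatest number of $k$-sets that can be pairwise intersections in an intersecting family of $r$-subsets of an $n$-set, and described the families that come close to this number.

We give a short proof of both results, with no induction and no averaging. It rests on one observation: in a uniform intersecting family with as many singleton intersections as possible, all of them are realized by members that contain no other points. We also correct one clause of the original statement.
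\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and let $[n]^{(r)}$ be the family of its $r$-element subsets. All our sets and families are finite. A family $\A$ is \emph{intersecting} if $A\cap B\neq\emptyset$ whenever $A,B\in\A$. Its \emph{$k$-intersections} are the members of
\[
\A\la k\ra=\{A\cap B: A,B\in\A,\ |A\cap B|=k\},
\]
where $A=B$ is allowed. We identify $\A\la1\ra$ with the corresponding set of points. Following Talbot \cite{TAL}, let $\beta(n,r,k)$ be the maximum of $|\A\la k\ra|$ over intersecting families $\A\subseteq[n]^{(r)}$.

The two ends of the range $1\leq k\leq r$ are classical.
\begin{theorem}[Erd\H os, Ko and Rado \cite{EKR}]
We have $\beta(n,r,r)=\binom{n-1}{r-1}$ for all $n\geq 2r$.
\end{theorem}
\begin{theorem}[Lov\'asz \cite{LOV}]\label{LOVthm}
For each $r\geq1$ the number $\alpha^{(r)}=\sup_{n\geq r}\beta(n,r,1)$ is finite.
\end{theorem}
Finiteness goes back to Calczynska-Karlowicz \cite{CK}. Lov\'asz gave explicit bounds, and Tuza \cite{TUZA} showed that $\alpha^{(r)}$ has order $\binom{2r}{r}$.

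Talbot \cite{TAL} settled the intermediate cases for large $n$ by expressing $\beta(n,r,k)$ in terms of $\alpha^{(r-k+1)}$. He later obtained an asymptotic analogue for $t$-intersecting families \cite{TAL2}. The related problem of counting the intersections of all sizes together was treated by Frankl, Kiselev and Kupavskii \cite{FKK}.

The only proof of the exact result known to us is the original one, which has two main stages. The first sums over $(k-1)$-sets $D$ to find a link $\{A\setminus D:D\subset A\in\A\}$ with $\alpha^{(r-k+1)}$ singleton intersections. The second shows that every $k$-intersection contains one of these singletons. It is an induction on $k$ that identifies two points at a time, with a further argument for the case in which an identification destroys a singleton intersection.

Here a single, explicitly defined family takes the place of all the links. Lemma \ref{inlem} lets us discard every member of it that an identification could affect, and the second stage then consists of adding two sets. The only result we assume is Theorem \ref{LOVthm}, which is needed even to state the answer.

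\section{Main Result}
Fix $1\leq k\leq r$ and put
\[
s=r-k+1,\qquad \alpha=\alpha^{(s)}.
\]
For $X\subseteq[n]$ let $\M_l(X)$ be the family of all $l$-subsets of $[n]$ that meet $X$. An intersecting subfamily of $[n]^{(r)}$ is \emph{maximal} if it lies in no larger one. The lower bound comes from the construction in \cite{TAL}.

\begin{construct}\label{example}
Let $n\geq2r$, let $\C\subseteq[n]^{(s)}$ be intersecting and put $X=\C\la1\ra$. We claim that the intersecting family
\[
\B=\{B\in[n]^{(r)}: B\text{ contains a member of }\C\}
\]
satisfies $\B\la l\ra\supseteq\M_l(X)$ for $1\leq l\leq k$.
\end{construct}
\begin{proof}[Proof of Claim]
Given $L\in\M_l(X)$, choose $x\in L\cap X$ and $F,G\in\C$ with $F\cap G=\{x\}$. The sets $F\cup L$ and $G\cup L$ meet exactly in $L$, and each has at most $s+l-1\leq r$ points. As $n\geq 2r$, they extend to $r$-subsets of $[n]$ with the same intersection.
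\end{proof}

We can now state the theorem, with the convention that $\binom{n}{-1}=0$.

\begin{theorem}[Talbot \cite{TAL}]\label{mainthm}
For all sufficiently large $n$,
\begin{equation}\label{value}
\beta(n,r,k)=|\M_k([\alpha])|=\alpha\binom{n}{k-1}+O(n^{k-2}).
\end{equation}
Furthermore, for $n\geq2r$, every maximal intersecting family $\A\subseteq[n]^{(r)}$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] $\displaystyle|\A\la k\ra|\leq(\alpha-1)\binom{n}{k-1}+\binom{\alpha^{(r)}}{2}\binom{n}{k-2}$.
\item[(b)] There is an intersecting family $\C\subseteq[n]^{(s)}$ such that $X=\C\la1\ra$ has $\alpha$ points, the family $\B$ of Construction \ref{example} lies in $\A$, and
\[
\A\la k\ra=\M_k(X),\qquad \A\la l\ra\subseteq\M_l(X)\quad\text{for }k<l\leq r.
\]
\end{itemize}
\end{theorem}

The last term in (a) is an explicit form of the $O(n^{k-2})$ in \cite[Theorem 4]{TAL}. There is also one correction. The final inclusion in (b) is printed there as an equality, and the equality is false. For instance, take $r=3$, $k=2$ and $n$ large, so that $\alpha=3$, and let $\A$ consist of the triples with at least two points in $[3]$. This family is maximal and $|\A\la2\ra|=3n-6$, which is not at most $2n+O(1)$. Yet $\A\la3\ra=\A$ is intersecting, while $\M_3(X)$ is not intersecting for any $3$-set $X$. We show in Section \ref{remarks} that for large $n$ the inclusion is strict whenever $l>k$.

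\section{Proof}
First note that uniformity does not matter in the definition of $\alpha^{(m)}$:
\begin{equation}\label{pad}
|\F\la1\ra|\leq\alpha^{(m)}\quad\text{if $\F$ is intersecting and its sets have size at most $m$.}
\end{equation}
Indeed, take two copies of each set of size less than $m$ and fill each copy up to size $m$ with new points used nowhere else. The family stays intersecting and loses none of its intersections.

We need two lemmas. The first is the standard fact that an intersecting family has a bounded kernel (see \cite{AF,CK,LOV}). The second is the key to the argument.

\begin{lemma}\label{kerlem}
For every intersecting $\A\subseteq[n]^{(r)}$ there is a set $K\subseteq[n]$ of at most $\alpha^{(r)}$ points such that the traces $A\cap K$, $A\in\A$, form an intersecting family.
\end{lemma}

\begin{lemma}\label{inlem}
Let $\C$ be an intersecting family of $s$-sets such that $X=\C\la1\ra$ has $\alpha^{(s)}$ points. Then $\C_0=\{C\in\C:C\subseteq X\}$ also satisfies $\C_0\la1\ra=X$.
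\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\A\subseteq[n]^{(r)}$ be a maximal intersecting family, take $K$ from Lemma \ref{kerlem}, and put
\[
\C=\{C\in[n]^{(s)}:C\supseteq A\cap K\text{ for some }A\in\A\},\qquad X=\C\la1\ra.
\]
Let $\B$ be as in Construction \ref{example}. Every set in $\A\cup\B\cup\C$ contains a trace, so this family is intersecting. Hence $|X|\leq\alpha$, and $\B\subseteq\A$ by maximality.

\emph{If $|X|<\alpha$ then (a) holds.} Let $L=A\cap B$ be a $k$-intersection, with $A,B\in\A$. Then $L$ meets $K$. If $L\cap K=\{x\}$, then $(A\setminus L)\cup\{x\}$ and $(B\setminus L)\cup\{x\}$ belong to $\C$ and meet only in $x$, so $x\in X$. Thus every $k$-intersection contains a point of $X$ or two points of $K$, which gives (a).

\emph{If $|X|=\alpha$ then (b) holds.} Suppose that $A,B\in\A$ and that $L=A\cap B$ has at least $k$ points but misses $X$. Take a new point $v$. The sets $(A\setminus L)\cup\{v\}$ and $(B\setminus L)\cup\{v\}$ have size at most $s$ and meet only in $v$. They meet every member of the family $\C_0$ of Lemma \ref{inlem}, since such a member meets $A$ and $B$ and misses $L$. Adding them to $\C_0$ therefore gives an intersecting family with at least $\alpha+1$ singleton intersections, contrary to (\ref{pad}). So $\A\la l\ra\subseteq\M_l(X)$ for all $l\geq k$, and Construction \ref{example} gives equality for $l=k$.

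Finally, for large $n$, Construction \ref{example} applied to a family with $\alpha$ singleton intersections gives
\[
\beta(n,r,k)\geq|\M_k([\alpha])|=\binom nk-\binom{n-\alpha}{k}=\alpha\binom n{k-1}+O(n^{k-2}).
\]
This eventually exceeds the bound in (a). Since $\beta(n,r,k)$ is attained by a maximal family, that family satisfies (b), and (\ref{value}) follows.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{kerlem}]
Choose a minimal $K\subseteq[n]$ on which the traces are intersecting. By minimality, for each $x\in K$ some two traces (possibly equal) meet exactly in $x$. Now apply (\ref{pad}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{inlem}]
Fix $x\in X$ and call $F,G\in\C$ \emph{partners} if $F\cap G=\{x\}$. We show that every set with a partner has a partner in $\C_0$. Applying this twice gives a pair of partners in $\C_0$, as required.

Suppose instead that $F$ has partners and that each partner $G$ contains a point $y_G\notin X$. Then $F$ is not its own partner, as that would mean $F=\{x\}\subseteq X$. Take a new point $v$. Replace each partner $G$ of $F$ by $G'=(G\setminus\{y_G\})\cup\{v\}$, keep all other members of $\C$, including $F$, and add $F'=(F\setminus\{x\})\cup\{v\}$.

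The resulting family of $s$-sets is intersecting. The new sets all contain $v$. A kept set $E$ meets $F'$ because $E\cap F\neq\{x\}$, and it meets each $G'$ because $y_G\notin X$ forces $E\cap G\neq\{y_G\}$.

For any partner $G$ of $F$ we have $F\cap G'=\{x\}$ and $F'\cap G'=\{v\}$. If $z\in X\setminus\{x\}$, write $\{z\}=E\cap H$ with $E,H\in\C$, labelled so that $x\notin E$. Then $E$ is kept, and either $H$ is kept too or $E\cap H'=\{z\}$. So all $\alpha^{(s)}+1$ points of $X\cup\{v\}$ are singleton intersections of the new family, which is impossible.
\end{proof}

\section{Remarks}\label{remarks}
Besides the construction, several ideas above come from \cite{TAL}. The $k$-sets with two points in a bounded kernel are set aside there in the same way. Shrinking $A\cap B$ to a point is what the induction in \cite[Lemma 3]{TAL} works towards. The last step of that induction also exchanges a point of a set $F$ to create one singleton intersection too many. Our contribution is Lemma \ref{inlem}, which involves neither $\A$ nor $k$ and makes the induction unnecessary, together with the direct definition of $\C$. In the language of Tuza \cite{TUZA} (see also \cite{MAJ}), the lemma says that a family attaining $\alpha^{(s)}$ has a $1$-critical subfamily that still attains it.

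Lemma \ref{inlem} also shows that no case of the equality printed in \cite{TAL} for $l>k$ can be saved. Fill up a family of $m$-sets attaining $\alpha^{(m)}$ to a family of $(m+1)$-sets, as in the proof of (\ref{pad}). The set of singleton intersections is unchanged, and now no member lies inside it. By the lemma the new family is not extremal, so $\alpha^{(m)}<\alpha^{(m+1)}$. Hence in case (b), for $k<l\leq r$ and $n$ large,
\[
|\A\la l\ra|\leq\beta(n,r,l)=|\M_l([\alpha^{(r-l+1)}])|<|\M_l(X)|.
\]

Nothing is lost in the range of $n$ either. The range indicated in \cite{TAL} is $n\geq k(\alpha^{(r)}+1)^2$, and our proof gives $\beta(n,r,k)=|\M_k([\alpha])|$ in the larger range
\[
n\geq\max\left\{2r,\ \alpha+(k-1)\binom{\alpha^{(r)}}{2}\right\}.
\]
For the lower bound, Lemma \ref{inlem} supplies a family attaining $\alpha^{(s)}$ on just $\alpha$ points. For the upper bound only the case $|X|<\alpha$ and $k\geq2$ needs checking. Enlarge $X$ to a set $Y\subseteq[n]$ of $\alpha-1$ points. Each $k$-intersection that misses $Y$ contains two points of $K$, so the number of these is at most
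\[
\binom{\alpha^{(r)}}2\binom{n-\alpha-1}{k-2}\leq\binom{n-\alpha}{k-1}=|\M_k([\alpha])|-|\M_k(Y)|.
\]
Therefore $|\A\la k\ra|\leq|\M_k([\alpha])|$.

\end{document}
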